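# Second-order sufficient conditions hold for almost every target, with an application to capillary free boundaries with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second-order sufficient conditions underlie the stability theory and numerical analysis of nonconvex PDE-constrained optimization. They are normally assumed, or proved for small data. We prove that, for a broad class of tracking problems with arbitrary data, they hold at every local minimizer for almost every target. With state constraints we obtain quadratic growth, even if the state equation is singular and the multiplier is abnormal. With box constraints we obtain the classical coercivity condition and strict complementarity. The global growth constant is smaller than $\tau$ with probability $O(\tau)$, as a consequence of a sharp, dimension-free inequality for Gaussian processes. We apply the theory to the free boundary control problem of Antil, Nochetto and Sodré, with the true curvature, arbitrary data and active state constraints, and to its analogue in every dimension.

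## 1. Introduction

### 1.1 The question

Let $\Omega_\gamma=\{(x',t):x'\in D,\ 0<t<1+\gamma(x')\}$. Given a target profile $z$, consider

$$
\text{minimize}\quad \tfrac12\|\gamma-z\|_{L^2(D)}^2+\tfrac12\|y-y_d\|_{L^2(\Omega_\gamma)}^2+\tfrac\lambda2\|u\|_U^2 \tag{FB}
$$

subject to

$$
\Delta y=0\ \text{ in }\Omega_\gamma,\qquad y=v\ \text{ on }\partial\Omega_\gamma,\qquad
-\kappa\operatorname{div}\frac{\nabla\gamma}{\sqrt{1+|\nabla\gamma|^2}}+\partial_\nu y(\cdot,1+\gamma)=u\ \text{ in }D,
$$

$$
|\gamma|\le h_0<1,\qquad |\nabla\gamma|\le L,\qquad \|u\|_U\le R .
$$

Antil, Nochetto and Sodré [1] posed this problem for $D=(0,1)$, pinned ends, $U=L^2$ and $L=1$, so that one may take $h_0=1/2$. They proved a second-order sufficient condition (SSC) after linearizing the curvature and taking $v$ and $R$ small. Smallness makes the state equation uniquely solvable, makes the state constraint automatic, and lets the term $\frac\lambda2\|u\|^2$ dominate all the nonconvexity. Their error analysis [2] has the same restrictions and explores large data only numerically.

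The underlying question is general: without smallness, do optimal controls satisfy SSC?

### 1.2 Previous work

The consequences of SSC are well understood [3]. Vexler [4] recently obtained no-gap conditions for semilinear equations with singular linearizations. Casas and Mateos [5] prove quadratic convergence of an SQP method, assuming SSC and strict complementarity.

The condition itself has been verified under smallness assumptions [1], under quantitative conditions on the adjoint state [6, 7], or numerically [8]. Pighin [9] and Christof and Hafemeyer [10] showed that optimal controls can be nonunique.

Generic uniqueness under perturbation is classical [11, 12], but it gives no quadratic growth. Generic second-order conditions and nondegeneracy are known in finite dimensions [13, 14, 15] and for ODE control [16]. Sard–Smale arguments need a smooth optimality system, which pointwise constraints do not provide. I know of no previous almost-everywhere SSC theorem for PDE control with such constraints.

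### 1.3 Results

All spaces are real. Let $H$ be a separable Hilbert space. A **random target** is an almost surely convergent series

$$z=z_0+\sum_{j\ge1}\xi_je_j ,$$

where $z_0\in H$, the $e_j$ have dense span in $H$, and the $\xi_j$ are independent real random variables with densities.

A property holds for **almost every** $z$ if it holds with probability one for every random target. This includes every nondegenerate Gaussian measure on $H$. In $L^2$ it also includes arbitrarily small smooth perturbations of any given $z_0$.

Let $X$ be a separable Banach space, $Y$ a Banach space and $U$ a separable Hilbert space. Let $K\subset X$ and $U_{ad}\subset U$ be closed and convex, and let $\mathcal O\supset K$ be open. Let $F:\mathcal O\to Y$, $B:\mathcal O\to\mathcal L(U,Y)$ and $g:\mathcal O\to\mathbb R$ be $C^2$. For $S\in\mathcal L(X,H)$ and $\lambda>0$, we minimize

$$J_z(x,u)=g(x)+\tfrac12\|Sx-z\|^2+\tfrac\lambda2\|u\|^2$$

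over the feasible set

$$M=\{(x,u)\in K\times U_{ad}:\ E(x,u):=F(x)-B(x)u=0\}.$$

Write $m=(x,u)$ and $\|m\|^2=\|x\|^2+\|u\|^2$. Local minimizers refer to this norm. We assume:

**(H)** $S$ is injective. At each point of $M$, the operator $A=\partial_xE(x,u)$ is Fredholm and $B(x)$ is compact.

We also assume one of the following.

**(Q1)** $K$ has nonempty interior, $U_{ad}=\{\|u\|\le R\}$ with $0<R\le\infty$, and $B(x)$ has dense range at each point of $M$.

**(Q2)** $K=X$, and $A$ is invertible at each point of $M$.

Under (Q1) there need be no control-to-state map, and no linearized Slater condition is imposed.

Define the global growth constant

$$c(z)=\sup\{c\ge0:\ \exists\bar m\in M\ \ \forall m\in M,\ \ J_z(m)\ge J_z(\bar m)+c\|m-\bar m\|^2\}.$$

**Theorem 1.** Assume (H) and either (Q1) or (Q2).

(a) For almost every $z$, every local minimizer $\bar m$ has quadratic growth: there is $c>0$ with $J_z(m)\ge J_z(\bar m)+c\|m-\bar m\|^2$ for all $m\in M$ near $\bar m$.

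Assume in addition that $M\ne\emptyset$, that $U_{ad}$ is bounded, and that the feasible states form a relatively compact subset of $X$.

(b) A global minimizer exists for every $z$. For almost every $z$ we have $c(z)>0$, and in particular the minimizer is unique.

(c) Fix $\rho>0$ and a random target $\Xi=\sum\xi_je_j$ with standard Gaussian $\xi_j$. There is $C$ such that, for all $z_0\in H$, $0<\sigma\le1$ and $\tau>0$, the target $z=z_0+\sigma\Xi$ satisfies

$$\mathbb P\big(\|z\|\le\rho,\ c(z)<\tau\big)\le C\tau/\sigma .$$

Global growth gives global stability. Suppose $c(z)>0$ and $m'\in M$ is $\delta$-optimal for another target $z'$. Then

$$c(z)\|m'-\bar m\|^2\le\delta+\langle z'-z,S(x'-\bar x)\rangle,$$

so $\|m'-\bar m\|\le\sqrt{\delta/c(z)}+\|S\|\,\|z'-z\|/c(z)$.

**Theorem 2 (the free boundary problem).** Consider (FB) in either of two settings.

- **Case I:** $D=(0,1)$, $\gamma(0)=\gamma(1)=0$ and $U=L^2(D)$.
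- **Case II:** $D=\mathbb T^n$, $n\ge2$, and $U=H^s(D)$ with $s>n/2-1$.

Let $\kappa,\lambda,L,R\in(0,\infty)$ and $h_0\in(0,1)$ be arbitrary. Let $v,y_d$ be arbitrary smooth functions on $\bar D\times[0,2]$. In Case I they may instead be prescribed on the reference square, as in [1], with only $v\in W^{1,p}$, $p>2$, and $y_d\in L^2$.

The feasible set is nonempty for large $R$. Whenever it is nonempty, all conclusions of Theorem 1 hold with $x=\gamma$ and $H=L^2(D)$. The state norm is $C^1$ in Case I, and $W^{2,p}$ for a suitable $p>n$ in Case II.

Proposition 9 shows that "almost every" cannot be replaced by "every" in conclusion (b) for (FB).

For box constraints we get the classical conditions. Let $\omega$ be a bounded open set in Euclidean space, and let $U_{ad}=\{u\in L^2(\omega):a\le u\le b\}$ with real $a<b$. Suppose $\Sigma:U_{ad}\to H$ has, at each $\bar u\in U_{ad}$, an expansion

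$$\Sigma(\bar u+k)=\Sigma(\bar u)+Tk+\tfrac12Q(k,k)+o(\|k\|_{L^2}^2)\qquad(\bar u+k\in U_{ad}). \tag{1}$$

Here $T$ is bounded, linear and injective. The map $Q$ is bounded and bilinear, and $Q(k_n,k_n)\rightharpoonup0$ whenever $k_n\rightharpoonup0$. The cost $j(u)=\frac12\|\Sigma(u)-z\|^2+\frac\lambda2\|u\|^2$ then has a second-order expansion at $\bar u$, with

$$j'=\lambda\bar u+T^*(\Sigma(\bar u)-z),\qquad j''k^2=\lambda\|k\|^2+\|Tk\|^2+\langle\Sigma(\bar u)-z,Q(k,k)\rangle .$$

**Theorem 3.** For almost every $z$, every $L^2$-local minimizer $\bar u$ of $j$ on $U_{ad}$ satisfies:

(i) *strict complementarity:* $j'\ne0$ a.e. on $\{\bar u=a\}\cup\{\bar u=b\}$;

(ii) *SSC:* there is $\delta>0$ with $j''k^2\ge\delta\|k\|^2$ for all $k$ that vanish on $\{j'\ne0\}$.

These give the two conditions assumed in [5, Assumption 2.6]. Section 6 verifies (1) for semilinear elliptic and parabolic equations. It also applies Theorem 1 to the stationary Navier–Stokes equations at any Reynolds number.

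The quantitative estimate rests on the following inequality, which involves no smoothness or convexity.

**Theorem 4 (Gaussian growth inequality).** Let $M$ be a nonempty compact metric space and $f:M\to\mathbb R$ lower semicontinuous. Let $G=\sum_j\xi_js_j$ be a finite or almost surely uniformly convergent series, with $s_j\in C(M)$ and independent standard Gaussian $\xi_j$. Put $d(m,m')^2=\sum_j(s_j(m)-s_j(m'))^2$.

For each $\varepsilon>0$, with probability at least $1-\varepsilon\,\mathbb E\max_MG$, there is $\bar m$ such that

$$(f-G)(m)\ge(f-G)(\bar m)+\tfrac\varepsilon2\,d(m,\bar m)^2\qquad\text{for all }m\in M. \tag{2}$$

The constant $1$ in front of $\varepsilon\,\mathbb E\max G$ is optimal.

This is a continuous relative of the isolation lemma [17]. Ota [18] recently bounded the expected squared diameter of the set of near-optimal points at each fixed level. Theorem 4 controls all levels simultaneously, which is what quadratic growth requires.

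**Method.** The optimal value is concave in the target, up to a fixed quadratic term. It is therefore twice differentiable almost everywhere on each line, which forces quadratic growth in each observed direction. Differentiating the value function is a standard idea in finite dimensions [14], and the use of null sets along lines goes back to Aronszajn [19]. What remains are weakly null directions, and we show that the control cost or the control constraint supplies the growth there.

**Scope.** The results concern minimizers, not all stationary points. The constant in Theorem 1(c) comes from compactness and is not explicit. For a three-dimensional bulk, Theorem 2 covers every $s>0$ but not $s=0$.

## 2. Random linear perturbations

### Proof of Theorem 4

The set of $G\in C(M)$ for which (2) holds is closed, by compactness and lower semicontinuity. So the events below are measurable.

First let $G=\langle\xi,s\rangle$ with $s:M\to\mathbb R^N$. Define the convex Lipschitz function

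$$\phi(\eta)=\max_{m\in M}\Big[\langle\eta,s(m)\rangle-f(m)+\tfrac\varepsilon2|s(m)|^2\Big].$$

Let $P=(I+\varepsilon\partial\phi)^{-1}$ be the proximal map, which is defined on all of $\mathbb R^N$ and is 1-Lipschitz. Then $V=I-P$ is bounded, Lipschitz and monotone, and $V(\xi)\in\varepsilon\partial\phi(P\xi)$. Since $\phi(\eta+\xi)-\phi(\eta)\le\max_m\langle\xi,s(m)\rangle$, we have

$$\langle\xi,V(\xi)\rangle\le\varepsilon\max_m\langle\xi,s(m)\rangle. \tag{3}$$

Suppose $\phi$ is differentiable at $\eta=P\xi$, and let $\bar m$ attain the maximum defining $\phi(\eta)$. Then $s(\bar m)=\nabla\phi(\eta)$, so $\eta=\xi-\varepsilon s(\bar m)$. Substituting this into the maximality of $\bar m$ gives exactly (2).

Thus (2) can fail only on $P^{-1}(Z)$, where $Z$ is the Borel null set on which $\phi$ is not differentiable. By the area formula, $\det DP=0$ a.e. on $P^{-1}(Z)$. At such a point there is a unit vector $a$ with $DP\,a=0$, hence $\langle DV\,a,a\rangle=1$. Monotonicity gives $\langle DV\,b,b\rangle\ge0$ for all $b$ wherever $DV$ exists. Therefore

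$$\operatorname{div}V\ge\mathbf 1_{P^{-1}(Z)}\qquad\text{a.e.}$$

Gaussian integration by parts and (3) yield

$$\mathbb P\big(\xi\in P^{-1}(Z)\big)\le\mathbb E\operatorname{div}V(\xi)=\mathbb E\langle\xi,V(\xi)\rangle\le\varepsilon\,\mathbb E\max G .$$

For an infinite series, let $G_N$ and $d_N$ be the truncations. Condition on $(\xi_j)_{j>N}$ and absorb $G-G_N$ into $f$. Then (2), with $d_N$ in place of $d$, fails with probability at most $\varepsilon\mathbb E\max G_N$. By Jensen's inequality this is at most $\varepsilon\mathbb E\max G$.

These failure events increase with $N$, so their union obeys the same bound. Outside the union, any two minimizers have $d_N$-distance zero. One fixed minimizer therefore satisfies the inequality for every $N$, and we let $N\to\infty$.

For sharpness take $M=\{0,1\}$, $f=0$ and $G(m)=\xi m$. Then $\mathbb E\max G=(2\pi)^{-1/2}$. Failure means $|\xi|<\varepsilon/2$, which has probability asymptotic to $\varepsilon(2\pi)^{-1/2}$ as $\varepsilon\to0$. ∎

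The next lemma treats all local minimizers at once and needs no compactness.

**Lemma 5.** Let $M$ be a separable metric space, and let $f:M\to\mathbb R$ and $\Sigma:M\to H$ be continuous. Let $J_z=f-\langle z,\Sigma\rangle+\frac12\|z\|^2$. Fix a random target, and let $\mathcal D$ be the rational span of its vectors $e_j$. Almost surely, every local minimizer $\bar m$ of $J_z$ has the following properties.

(i) There are arbitrarily small neighborhoods $V$ of $\bar m$ such that, for each $\zeta\in\mathcal D$,

$$\psi(t):=\sup_{m\in V}\big[t\langle\zeta,\Sigma(m)-\Sigma(\bar m)\rangle-J_z(m)+J_z(\bar m)\big]=b_\zeta t^2+o(t^2) \tag{4}$$

as $t\to0$ from either side, for some $b_\zeta\in[0,\infty)$.

(ii) Suppose $m_n\to\bar m$, $0<t_n\to0$, $J_z(m_n)-J_z(\bar m)=o(t_n^2)$ and $\|\Sigma(m_n)-\Sigma(\bar m)\|=O(t_n)$. Then $(\Sigma(m_n)-\Sigma(\bar m))/t_n\rightharpoonup0$.

*Proof.* Choose a countable base of nonempty open sets $V$ on which $f$ and $\Sigma$ are bounded. Each function

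$$\phi_V(z)=\sup_V\,[\langle z,\Sigma\rangle-f]$$

is convex and Lipschitz on $H$. Let $Z_{V,\zeta}$ be the set of $z$ for which $t\mapsto\phi_V(z+t\zeta)$ has no second-order Taylor expansion at $0$. This set is Borel, because the relevant limits can be taken along rational $t$.

A convex function of one variable has such an expansion almost everywhere. So $Z_{V,\zeta}$ is null on every line in direction $\zeta$. If $\zeta\in\operatorname{span}(e_1,\dots,e_N)$, conditioning on $(\xi_j)_{j>N}$ and applying Fubini's theorem in $\mathbb R^N$ gives $\mathbb P(z\in Z_{V,\zeta})=0$. Hence, almost surely, $z$ avoids all the countably many sets $Z_{V,\zeta}$ with $\zeta\in\mathcal D$.

Fix such a $z$ and a local minimizer $\bar m$. Take any basic $V\ni\bar m$ on which $\bar m$ is minimal. Then

$$\psi(t)=\phi_V(z+t\zeta)-\phi_V(z)-t\langle\zeta,\Sigma(\bar m)\rangle$$

has a second-order expansion at $0$. Since $\psi\ge0=\psi(0)$, the linear term vanishes. This proves (i).

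For (ii), take $t=\pm\delta t_n$ and $m=m_n$ in (4). This gives

$$\limsup_n|\langle\zeta,\Sigma(m_n)-\Sigma(\bar m)\rangle|/t_n\le b_\zeta\delta .$$

Let $\delta\to0$, and use the density of $\mathcal D$ and the boundedness of the quotients. ∎

## 3. Proof of Theorem 1

Put $f(m)=g(x)+\frac12\|Sx\|^2+\frac\lambda2\|u\|^2$, so that $J_z=f-\langle z,Sx\rangle+\frac12\|z\|^2$.

### 3.1 Multipliers

**Lemma 6.** For every local minimizer $\bar m=(\bar x,\bar u)$ of $J_z$ there are $\mu\in[0,1/\lambda]$ and $q\in Y^*$ such that

$$\langle\mu\,\partial_xJ_z(\bar m)+A^*q,\ x-\bar x\rangle\ge0\qquad(x\in K), \tag{5}$$

$$\tfrac{\mu\lambda}2(\|u\|^2-\|\bar u\|^2)-\langle q,B(\bar x)(u-\bar u)\rangle\ge\tfrac12\|u-\bar u\|^2\qquad(u\in U_{ad}). \tag{6}$$

If $z_n$ is bounded and local minimizers $\bar m_n$ of $J_{z_n}$ converge in $M$, then the multipliers $q_n$ constructed in the proof are bounded.

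The point is that (6) holds even in the abnormal case $\mu=0$.

*Proof.* Under (Q2), the implicit function theorem gives a local control-to-state map. Take $\mu=1/\lambda$ and $q=-\mu(A^*)^{-1}\partial_xJ_z(\bar m)$. The first-order condition reads $\langle\bar u-B(\bar x)^*q,u-\bar u\rangle\ge0$, which is (6). Boundedness follows from the continuity of inversion.

Now assume (Q1). Write $B=B(\bar x)$ and $\mathcal C=K\times U_{ad}$. The range of $E'=E'(\bar m)=(A,-B)$ is dense and contains a closed subspace of finite codimension. Hence $E'$ is onto.

By Lyusternik's theorem, each $d\in\ker E'$ is tangent to a curve $\bar m+td+o(t)$ in $\{E=0\}$. If $\bar m+d\in\operatorname{int}\mathcal C$, this curve is feasible for small $t>0$, so $J_z'(\bar m)d\ge0$. Consequently the convex set

$$\{(J_z'(\bar m)d+r,\ E'd):\ \bar m+d\in\operatorname{int}\mathcal C,\ r>0\}\subset\mathbb R\times Y$$

omits the origin. It is open by the open mapping theorem. Separation gives $(\mu,q)\ne0$ with $\mu\ge0$ and

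$$\mu J_z'(\bar m)d+\langle q,E'd\rangle\ge0\qquad(d\in\mathcal C-\bar m).$$

The $x$-component is (5). The $u$-component says that $B^*q=(\mu\lambda+\theta)\bar u$, where $\theta\ge0$, and $\theta=0$ unless $\|\bar u\|=R$.

If $\mu\lambda+\theta=0$, then $\mu=0$ and $B^*q=0$. Since $B$ has dense range, $q=0$, which is excluded. So we may normalize $\mu\lambda+\theta=1$. Then $B^*q=\bar u$, and the left side of (6) equals

$$\tfrac12\|u-\bar u\|^2+\tfrac\theta2(\|\bar u\|^2-\|u\|^2)\ \ge\ \tfrac12\|u-\bar u\|^2 .$$

Finally, let $\bar m_n\to\bar m$, and let $A,B$ be the operators at $\bar m$. Suppose $\|q_n\|\to\infty$ along a subsequence, and put $\hat q_n=q_n/\|q_n\|$. From $B(\bar x_n)^*q_n=\bar u_n$ we get $B^*\hat q_n\to0$. Since $B$ has dense range, $\hat q_n\to0$ in the weak-star topology.

Choose a closed ball in $K$ with center $x_0$ and radius $\delta>0$. Testing (5) on this ball gives

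$$\delta\|A^*\hat q_n\|\le\langle\hat q_n,A(x_0-\bar x)\rangle+o(1)\to0 .$$

Write $Y=\operatorname{ran}A\oplus Y_0$ with $\dim Y_0<\infty$. Since $A$ is open onto its range,

$$1=\|\hat q_n\|\le C\big(\|A^*\hat q_n\|+\|\hat q_n|_{Y_0}\|\big)\to0,$$

a contradiction. ∎

### 3.2 Degenerate directions are observable

**Lemma 7.** Let $z_n$ be bounded, and let $\bar m_n$ be local minimizers of $J_{z_n}$ with $\bar m_n\to\bar m\in M$. Let $m_n\in M$ satisfy $x_n\to\bar x$ and $t_n:=\|m_n-\bar m_n\|>0$. Then it is impossible that both

$$\frac{J_{z_n}(m_n)-J_{z_n}(\bar m_n)}{t_n^2}\to0\qquad\text{and}\qquad\frac{S(x_n-\bar x_n)}{t_n}\rightharpoonup0 .$$

*Proof.* Suppose both hold, and put $(h_n,k_n)=(m_n-\bar m_n)/t_n$. Feasibility gives

$$0=E(x_n,\bar u_n)-E(\bar x_n,\bar u_n)-B(x_n)(u_n-\bar u_n).$$

Dividing by $t_n$ yields $Ah_n-Bk_n\to0$, with $A,B$ evaluated at $\bar m$. Since $B$ is compact and $A$ is Fredholm, a subsequence of $h_n$ converges in norm to some $h$. By assumption $Sh=0$, so $h=0$. Along this subsequence, $h_n\to0$ and $\|k_n\|\to1$.

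Let $\mathcal L_n=\mu_nJ_{z_n}+\langle q_n,E\rangle$, with the bounded multipliers of Lemma 6. By (5) and Taylor's theorem near $\bar x$,

$$\mathcal L_n(x_n,\bar u_n)-\mathcal L_n(\bar x_n,\bar u_n)\ge-C\|x_n-\bar x_n\|^2 .$$

By (6) and the local Lipschitz continuity of $B(\cdot)$,

$$\mathcal L_n(x_n,u_n)-\mathcal L_n(x_n,\bar u_n)\ge\tfrac12\|u_n-\bar u_n\|^2-C\|x_n-\bar x_n\|\,\|u_n-\bar u_n\| .$$

Add these inequalities, use $E=0$ on $M$, and divide by $t_n^2$:

$$\mu_n\frac{J_{z_n}(m_n)-J_{z_n}(\bar m_n)}{t_n^2}\ge\tfrac12\|k_n\|^2-2C\|h_n\| .$$

The left side tends to $0$ and the right side to $\frac12$, a contradiction. ∎

**Proof of (a).** Take $z$ as in Lemma 5, with $\Sigma(m)=Sx$. If quadratic growth fails at a local minimizer $\bar m$, there are $m_n\to\bar m$ with $t_n=\|m_n-\bar m\|>0$ and $J_z(m_n)-J_z(\bar m)=o(t_n^2)$. Lemma 5(ii) gives $S(x_n-\bar x)/t_n\rightharpoonup0$. This contradicts Lemma 7 with $z_n=z$ and $\bar m_n=\bar m$. ∎

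### 3.3 Global growth

Make the additional assumptions of Theorem 1. Give $M$ the norm topology in $x$ and the weak topology in $u$. Then $M$ is compact and metrizable, $m\mapsto Sx$ is continuous, and $f$ is lower semicontinuous. Thus global minimizers exist.

Suppose $z_n\rightharpoonup z$ and $\bar m_n$ minimizes $J_{z_n}$. Along a subsequence, $\bar x_n\to\bar x$ and $\bar u_n\rightharpoonup\bar u$. Pass to the limit in

$$f(\bar m_n)-\langle z_n,S\bar x_n\rangle\le f(m)-\langle z_n,Sx\rangle .$$

This shows that $\bar m$ minimizes $J_z$. The choice $m=\bar m$ also gives $\limsup\|\bar u_n\|\le\|\bar u\|$, so $\bar m_n\to\bar m$ in norm. In particular, $\{z:c(z)\ge\tau\}$ is closed, and $c$ is Borel.

**Lemma 8 (finitely many modes suffice).** Let $(e_j)$ have dense span in $H$, and let $\rho>0$. There is $N$ such that, whenever $\|z\|\le\rho$, $\bar m$ minimizes $J_z$, and $m\in M$,

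$$\|m-\bar m\|^2\le N\Big(J_z(m)-J_z(\bar m)+\sum_{j\le N}\langle e_j,S(x-\bar x)\rangle^2\Big). \tag{7}$$

*Proof.* Otherwise choose $z_n,\bar m_n,m_n$ violating (7) with $N=n$. The numbers $t_n=\|m_n-\bar m_n\|$ are positive and bounded. The violation gives both limits displayed in Lemma 7.

Along a subsequence, $\bar m_n\to\bar m$ in norm and $x_n\to x$. The second limit implies $Sx=S\bar x$, so $x=\bar x$. This contradicts Lemma 7. ∎

**Proof of (b) and (c).** Take $N$ from Lemma 8. Put $s(m)=(\langle e_j,Sx\rangle)_{j\le N}$, and let $w=\mathbb E\max_M\langle\xi,s\rangle<\infty$ for a standard Gaussian $\xi\in\mathbb R^N$.

Let $z=z_0+\sigma\Xi$ and condition on $(\xi_j)_{j>N}$. Apply Theorem 4 to $G=\sigma\langle\xi,s\rangle$ with $\varepsilon=2\delta/\sigma^2$. Except with probability at most $2\delta w/\sigma$, there is $\bar m$ with

$$J_z(m)-J_z(\bar m)\ge\delta\,|s(m)-s(\bar m)|^2\qquad(m\in M). \tag{8}$$

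If $\|z\|\le\rho$ and $\delta\le1$, then (7) and (8) give $c(z)\ge\delta/(2N)$. Taking $\delta=2N\tau$ proves (c) when $2N\tau\le1$. The other case is trivial if $C\ge2N$. So $C=\max(4Nw,2N)$ works.

For (b), take any random target, define $N$ and $s$ from its vectors $e_j$, and fix $(\xi_j)_{j>N}$. The set of $(\xi_1,\dots,\xi_N)$ for which (8) fails for every $\delta>0$ has Gaussian measure zero, hence Lebesgue measure zero. Thus $\mathbb P(\|z\|\le\rho,\ c(z)=0)=0$. Let $\rho\to\infty$. ∎

## 4. Proof of Theorem 3

Take $z$ as in Lemma 5 with $M=U_{ad}$, and let $\bar u$ be a local minimizer. Then $\langle j',u-\bar u\rangle\ge0$ on $U_{ad}$. In particular, $j'=0$ a.e. on $\{a<\bar u<b\}$.

**Quadratic growth.** Suppose $u_n=\bar u+t_nk_n\in U_{ad}$ with $\|k_n\|=1$, $0<t_n\to0$ and $j(u_n)-j(\bar u)=o(t_n^2)$. Lemma 5(ii) and (1) give $Tk_n\rightharpoonup0$. Since $T$ is injective, $k_n\rightharpoonup0$. Hence $\liminf j''k_n^2\ge\lambda$, and

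$$j(u_n)-j(\bar u)\ge(\lambda/2+o(1))\,t_n^2,$$

a contradiction.

We may therefore choose $V$ in Lemma 5(i), and constants $c,C>0$, such that for $\bar u+k\in V$,

$$j(\bar u+k)-j(\bar u)\ge c\|k\|^2,\qquad\|\Sigma(\bar u+k)-\Sigma(\bar u)-Tk\|\le C\|k\|^2. \tag{9}$$

**Strict complementarity.** Suppose $\omega_0=\{\bar u=a,\ j'=0\}$ has positive measure; the upper bound is treated symmetrically. Let $k_0=\mathbf 1_{\omega_0}/\|\mathbf 1_{\omega_0}\|$. Then $\langle k_0,u-\bar u\rangle\ge0$ on $U_{ad}$. For small $r\ge0$ we have $\bar u+rk_0\in V$ and $j(\bar u+rk_0)-j(\bar u)\le C_1r^2$, with some $C_1>0$.

The range of $T^*$ is dense. So for any $\eta\in(0,\frac12]$ there is $\zeta\in\mathcal D$ with $\|T^*\zeta-k_0\|\le\eta$. For small $t>0$, test (4) with $\bar u+rk_0$, where $r=t/(4C_1)$:

$$\psi(t)\ge\tfrac12tr-C_1r^2-O(t^3)=\frac{t^2}{16C_1}-O(t^3).$$

On the other hand, (9) and $\langle k_0,u-\bar u\rangle\ge0$ give, for small $t>0$,

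$$\psi(-t)\le\sup_{r\ge0}\big[t\eta r+Ct\|\zeta\|r^2-cr^2\big]\le\frac{\eta^2t^2}{2c}.$$

By (4), $\psi(t)/t^2$ and $\psi(-t)/t^2$ have the same limit. This is impossible for small $\eta$, which proves (i).

**Coercivity.** By (i), the functions in (ii) are exactly those supported in $\{a<\bar u<b\}$. Bounded functions $k$ supported in some set $\{a+\eta\le\bar u\le b-\eta\}$, $\eta>0$, are dense among them. For such $k$, the control $\bar u+tk$ is feasible for small $t$, and $\langle j',k\rangle=0$. So (9) gives $j''k^2\ge2c\|k\|^2$, and (ii) follows by continuity. ∎

## 5. The free boundary problem

We prove Theorem 2 by verifying (H), (Q1) and compactness.

As in [1], pull back to $\Omega=D\times(0,1)$ by $\Psi_\gamma(x',t)=(x',(1+\gamma(x'))t)$. The bulk equation becomes $\operatorname{div}(\mathcal A[\gamma]\nabla y)=0$, where

$$\mathcal A[\gamma]=\begin{pmatrix}(1+\gamma)I&-t\nabla\gamma\\-t\nabla\gamma^{T}&\dfrac{1+t^2|\nabla\gamma|^2}{1+\gamma}\end{pmatrix}.$$

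Let $v_\gamma$ and $y_{d,\gamma}$ denote the data on $\Omega$; they are either fixed or composed with $\Psi_\gamma$. Let $y_\gamma$ be the solution with boundary values $v_\gamma$. Put $W=\sqrt{1+|\nabla\gamma|^2}$. On the top face, $W\partial_\nu y$ is the vertical component of $\mathcal A[\gamma]\nabla y_\gamma$.

In both cases $S$ is the inclusion into $L^2(D)$, and

$$K=\{\gamma\in X:|\gamma|\le h_0,\ |\nabla\gamma|\le L\},\qquad g(\gamma)=\tfrac12\int_\Omega(y_\gamma-y_{d,\gamma})^2(1+\gamma).$$

The space $X$ will embed in $C^1$, so $0\in\operatorname{int}K$.

### 5.1 Case I

Take

$$X=\{\gamma\in C^1[0,1]:\gamma(0)=\gamma(1)=0\},\qquad Y=C[0,1]/\mathbb R,$$

and $\mathcal O=\{\gamma\in X:|\gamma|<(1+h_0)/2,\ |\gamma'|<L+1\}$.

**The bulk.** We use the Meyers–Gröger theorem [20]. On a Lipschitz domain, for bounded coefficients with fixed ellipticity bounds, $-\operatorname{div}\mathcal A\nabla:W_0^{1,p}\to W^{-1,p}$ is an isomorphism with uniformly bounded inverse if $p>2$ is close enough to $2$. Decrease $p$ accordingly.

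The maps $\gamma\mapsto\mathcal A[\gamma]\in L^\infty$ and $\gamma\mapsto v_\gamma\in W^{1,p}$ are smooth, and so is inversion. Hence $\gamma\mapsto y_\gamma\in W^{1,p}$ is smooth and bounded on $\mathcal O$, and $g$ is smooth.

The field $\mathcal A[\gamma]\nabla y_\gamma$ is divergence free. It therefore equals $(-\partial_2\tilde\chi,\partial_1\tilde\chi)$ for some $\tilde\chi\in W^{1,p}(\Omega)$, unique up to a constant. Put $\chi_\gamma=\tilde\chi(\cdot,1)$. By Morrey's embedding, $\gamma\mapsto\chi_\gamma$ is smooth and bounded with values in $C^{1-2/p}[0,1]/\mathbb R$. The same bound holds for merely Lipschitz $\gamma$ satisfying the constraints.

**The interface.** Multiplying the interface equation by $W$ turns the curvature term into $-\kappa(\arctan\gamma')'$. The weak formulation is thus

$$\kappa\int_0^1\arctan(\gamma')\,\partial_1\varphi(\cdot,1)+\int_\Omega\mathcal A[\gamma]\nabla y_\gamma\cdot\nabla\varphi=\int_0^1uW\varphi(\cdot,1)$$

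for smooth $\varphi$ vanishing on the three fixed sides. The bulk integral equals $-\int_0^1\chi_\gamma\,\partial_1\varphi(\cdot,1)$. So the equation is equivalent to

$$F(\gamma):=-\kappa\arctan\gamma'+\chi_\gamma=\int_0^{\,\cdot}uW=:B(\gamma)u\qquad\text{modulo constants}. \tag{10}$$

Both $F$ and $B$ are smooth. By (10), every feasible Lipschitz profile lies in a fixed bounded subset of $C^{1,\alpha}$, where $\alpha=\min(\frac12,1-\frac2p)$. Thus working in $X$ loses no solutions, and the feasible states are relatively compact.

**The linearization.** The operator $B(\gamma)$ is compact, and its range $H^1/\mathbb R$ is dense in $Y$. Moreover,

$$Ah=-\frac{\kappa h'}{1+\gamma'^2}+D\chi_\gamma[h]-\int_0^{\,\cdot}\frac{u\gamma'h'}{W}.$$

The last two terms are bounded into a Hölder space, hence compact into $Y$. The first is an isomorphism $X\to Y$: given $f$, solve $-\kappa h'=(1+\gamma'^2)(f+c)$ with the unique constant $c$ for which $\int_0^1h'=0$. Hence $A$ is Fredholm.

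**Feasibility.** Choose $\eta\in(0,\pi/4)$ with $\tan2\eta\le\min(L,h_0)$. Let $\Pi$ be piecewise linear interpolation on a fixed mesh. By the uniform Hölder bound, we can choose the mesh so that $r_\gamma=(\chi_\gamma-\Pi\chi_\gamma)/\kappa$ satisfies $|r_\gamma|\le\eta$ for all $\gamma\in K$. Define

$$\Phi(\gamma)=\int_0^{\,\cdot}\tan(r_\gamma+c_\gamma),$$

where $c_\gamma\in[-\eta,\eta]$ is the unique constant with $\Phi(\gamma)(1)=0$. The map $\Phi:K\to K$ is continuous and has relatively compact range. By Schauder's theorem it has a fixed point. This fixed point solves (10) with $u=(\Pi\chi_\gamma)'/W\in L^2$, so it is feasible once $R\ge\|u\|$.

This completes Case I. The same proof covers the simplified model of [1], with $\arctan\gamma'$ replaced by $\gamma'$ and $W$ by $1$.

### 5.2 Case II

Choose $p>n$ with $s>n(\frac12-\frac1p)$. Let $X=W^{2,p}(\mathbb T^n)$, $Y=L^p(\mathbb T^n)$ and $\mathcal O=\{\|\gamma\|_\infty<1\}$. Let $B$ be the embedding $H^s\to L^p$, which is compact and has dense range.

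For $0<\alpha<1$ and elliptic $C^\alpha$ coefficients, the divergence-form Dirichlet problem is well posed in $C^{1,\alpha}$ [21, §8.11]. It follows that $\mathcal N(\gamma):=\partial_\nu y$ depends smoothly on $\gamma\in C^{1,\alpha}$, with values in $C^\alpha$. It is bounded on $C^{1,\alpha}$-bounded sets with $|\gamma|\le h_0$. The function $g$ is also smooth. Set

$$F(\gamma)=-\kappa\,a^{ij}(\nabla\gamma)\partial_{ij}\gamma+\mathcal N(\gamma),\qquad a^{ij}(q)=\partial_{q_j}\frac{q_i}{\sqrt{1+|q|^2}} .$$

This map is smooth. Since $X$ embeds compactly in $C^{1,\alpha}$ for $\alpha<1-n/p$, its derivative is a compact perturbation of $1-\kappa a^{ij}(\nabla\gamma)\partial_{ij}$. That operator has continuous elliptic coefficients, so it is an isomorphism $W^{2,p}\to L^p$ by Calderón–Zygmund theory [21, Ch. 9].

Thus (H) and (Q1) hold. The smooth pair $(0,\mathcal N(0))$ is feasible for large $R$. It remains to prove compactness.

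**An a priori estimate.** Let $(\gamma,u)$ be feasible. The constants below do not depend on this pair.

Each $\partial_k\gamma$ is bounded by $L$ and solves the uniformly elliptic equation

$$\partial_i\big(a^{ij}(\nabla\gamma)\,\partial_j\partial_k\gamma\big)=\partial_k\big(\mathcal N(\gamma)-u\big)/\kappa .$$

Rescale the De Giorgi–Nash Hölder estimate [21, Thm. 8.24] to balls of radius $\varrho$, and use $\|u\|_{L^p}\le CR$. We obtain $\beta\in(0,1-n/p)$ and $C_1\ge1$ with

$$\varrho^\beta[\nabla\gamma]_\beta\le C_1\big(1+\varrho\|\mathcal N(\gamma)\|_\infty\big)\qquad(0<\varrho\le\tfrac14). \tag{11}$$

Here $[\cdot]_\beta$ is the Hölder seminorm on $\mathbb T^n$. Pairs of points at distance at least $\varrho$ are handled by $|\nabla\gamma|\le L$.

The global De Giorgi–Nash estimate [21, Thm. 8.29] bounds $y_\gamma-v_\gamma$ uniformly in $C^\theta(\bar\Omega)$ for some $\theta\in(0,1)$.

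Put $r=[\nabla\gamma]_\beta^{-1/\beta}$ and $\Lambda=(2C_1)^{1/\beta}$. We want a lower bound for $r$, so we may assume $\Lambda r\le\frac14$. On a half-ball of radius $r$ centered on the top face,

$$|y_\gamma-v_\gamma|\le Cr^\theta,\qquad |\nabla v_\gamma|+r^\beta[\nabla v_\gamma]_\beta+r^\beta[\mathcal A[\gamma]]_\beta\le C .$$

The rescaled boundary Schauder estimate [21, Cor. 8.36] gives $r|\nabla(y_\gamma-v_\gamma)|\le C(r^\theta+r)$ at the center. Hence $\|\mathcal N(\gamma)\|_\infty\le C_2r^{\theta-1}$. Taking $\varrho=\Lambda r$ in (11) yields

$$2C_1\le C_1(1+C_2\Lambda r^\theta),$$

so $r\ge(C_2\Lambda)^{-1/\theta}$. The feasible profiles are therefore bounded in $C^{1,\beta}$.

**Compactness.** It follows that $\mathcal N(\gamma)$ is bounded in $C^\beta$. Any feasible sequence thus has a subsequence along which $\gamma_k\to\gamma$ in $C^1$ and $\mathcal N(\gamma_k)-u_k$ converges in $L^p$.

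The Calderón–Zygmund estimate bounds $\gamma_k$ in $W^{2,p}$. Since the coefficients converge uniformly, $a^{ij}(\nabla\gamma)\partial_{ij}\gamma_k$ converges in $L^p$. Applying the estimate to differences shows that $\gamma_k$ converges in $W^{2,p}$. This proves Theorem 2. ∎

**Remark (Hessian form).** Suppose the state constraints are inactive and $A$ is invertible at a local minimizer. Then the reduced cost $j$ is $C^2$ near $\bar u$, and $j'(\bar u)=-\theta\bar u$ with the multiplier $\theta\ge0$ of the ball constraint. Test quadratic growth along feasible rays if $\theta=0$, and along great circles of the sphere if $\theta>0$. This gives the usual SSC,

$$j''(\bar u)k^2+\theta\|k\|^2\ge2c\|k\|^2\qquad\text{whenever }\theta\langle\bar u,k\rangle=0 .$$

### 5.3 Exceptional targets exist

**Proposition 9.** In Case I take $v=y_d=0$, $L=1$, $h_0=\frac12$ and any $\kappa,\lambda>0$. For all sufficiently large $R$, some target has at least two global minimizers.

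*Proof.* The link between uniqueness and convexity used here is in the spirit of [10]. We have $y=0$, so the problem is to minimize $f(\gamma)-\langle z,\gamma\rangle$, where

$$f(\gamma)=\tfrac12\|\gamma\|_{L^2}^2+\frac{\lambda\kappa^2}2\int_0^1\frac{\gamma''^2}{(1+\gamma'^2)^3}$$

on feasible profiles and $f=+\infty$ elsewhere. This function is lower semicontinuous on $L^2$ and has compact domain.

For smooth pinned $\gamma$ with $\max|\gamma'|<1$, and $R$ large enough depending on $\gamma$,

$$\frac{d^2}{dt^2}\Big|_{t=1}f(t\gamma)=\|\gamma\|_{L^2}^2+\lambda\kappa^2\int_0^1\gamma''^2\,\frac{1-13\gamma'^2+10\gamma'^4}{(1+\gamma'^2)^5}.$$

The fraction is negative near $\gamma'=\frac12$. Start with such a profile having slope $\frac12$ on an interval. Add $k^{-3/2}\eta(x)\sin kx$, where $\eta\ne0$ is smooth and supported in that interval. The second derivative tends to $-\infty$ as $k\to\infty$. So $f$ is nonconvex for large $R$.

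Suppose every $z$ had a unique minimizer $\gamma_z$. By compactness of the domain, the conjugate $f^*$ would be Gâteaux differentiable at $z$ with derivative $\gamma_z$. Every point at which $f^{**}$ has a subgradient would then be some $\gamma_z$, and $f=f^{**}$ there.

By the Brøndsted–Rockafellar theorem, every point of $\operatorname{dom}f^{**}$ is a limit of such points, with convergence of the values of $f^{**}$. Lower semicontinuity gives $f\le f^{**}$. Hence $f=f^{**}$ is convex, a contradiction. ∎

## 6. Further applications

Let $D\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded Lipschitz domain.

**Stationary Navier–Stokes at any Reynolds number.** Let $X$ be the divergence-free subspace of $H_0^1(D)^n$, $Y=X^*$ and $U=H=L^2(D)^n$. Let $S$ and $B$ be the natural maps, and put

$$F(w)=-\nu\Delta w+\operatorname{div}(w\otimes w)-f_0,\qquad \nu>0,\quad f_0\in X^* .$$

The operator $B$ is compact with dense range. The quadratic term factors through the compact embedding $X\subset L^4$, so $A$ is Fredholm. For bounded controls, the energy estimate bounds the states in $X$, and the equation then makes them relatively compact. All of Theorem 1 therefore applies with a bounded control ball and $K=X$. It does not matter whether the flow is unique or the Oseen operator is invertible.

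**Semilinear elliptic and parabolic equations.** Let $\Sigma(u)=y\in H=L^2(\omega)$ solve

$$\mathcal Py+d(y)=u,\qquad d\in C^2(\mathbb R),\quad d'\ge0,$$

with homogeneous Dirichlet conditions. Here either $\mathcal P=-\Delta$ on $\omega=D$, or $\mathcal P=\partial_t-\Delta$ on $\omega=D\times(0,t_0)$ with a bounded initial value. For box-constrained controls the states are uniformly bounded.

Let $T=(\mathcal P+d'(\bar y))^{-1}$, with homogeneous data. It is injective. Energy estimates and Sobolev embedding show that $T:L^{3/2}\to L^3$ is bounded and $T:L^2\to L^3$ is compact.

The difference $h=\Sigma(\bar u+k)-\Sigma(\bar u)$ solves a linear equation with a nonnegative potential and right side $k$. Hence $\|h\|_{L^3}\le C\|k\|_{L^2}$. Also $\|h\|_\infty\le C\|k\|_{L^3}$, which tends to $0$ as $k\to0$ in $L^2$ within the box. Taylor's formula gives

$$h=Tk-\tfrac12T\big[(d''(\bar y)+o(1))h^2\big],$$

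with $o(1)$ in $L^\infty$. Thus $\|h-Tk\|_{L^3}\le C\|k\|_{L^2}^2$, and (1) holds with

$$Q(k,k)=-T\big[d''(\bar y)(Tk)^2\big].$$

Compactness of $T:L^2\to L^3$ gives the required property of $Q$. By Theorem 3, for almost every target, SSC and strict complementarity hold at every local minimizer of these problems.
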